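# Tight Conditional Hardness of Deterministic Longest Common Subsequence Approximation in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, conditionally, how well a deterministic near-linear time algorithm can approximate the Longest Common Subsequence (LCS) of two sequences of total length $n$. Ratio $n^{2/3}$ is achievable. Ratio $n^{2/3-\varepsilon}$ is not, unless large batches of approximate closest pair instances can be tested deterministically in almost-linear time. The same assumption for Orthogonal Vectors excludes ratio $n^{1/3-\varepsilon}$. Both assumptions are introduced here. Under an existing hypothesis of Abboud and Backurs, we show that some polynomial ratio is necessary in every truly subquadratic running time. To our knowledge, these are the first polynomial-factor hardness results for the LCS of two sequences.

## 1 Introduction

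The LCS of two sequences can be computed in quadratic time by dynamic programming, and fine-grained reductions suggest that this is close to optimal [ABV15]. Much recent work therefore concerns approximation. We write $n=|x|+|y|$ and call an algorithm an $X$-approximation if it returns a value between $|\mathsf{LCS}(x,y)|/X$ and $|\mathsf{LCS}(x,y)|$.

Randomized algorithms have made steady progress. Folklore sampling gives ratio $O(\sqrt n)$ in near-linear time. This was improved to $O(n^{0.498})$ [HSSS22] and to $\tilde O(n^{0.4})$ [BCD23], and Nosatzki [Nos21] estimates the length within $n^{o(1)}$ in linear time. Mao and Rubinstein [MR26] give an approximation scheme in slightly subquadratic time.

The first nontrivial deterministic near-linear time algorithm is due to Boneh, Golan and Kraus [BGK25]. Its ratio is $O(n^{3/4}\log n)$, which leaves a large gap to the randomized bounds.

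Known barriers do not explain this gap. Deterministic subquadratic approximation was shown to imply circuit lower bounds in [AB17, AR18, CGLRR19], but only for ratios up to $2^{o(\log n/(\log\log n)^2)}$. A polynomial deterministic bound is known for dynamic time warping [Wan26], but not for LCS. In particular, nothing suggested that the folklore $\sqrt n$ algorithm cannot be derandomized.

In this work we give evidence that it cannot, and we identify $2/3$ as the exponent where deterministic algorithms stop.

**The assumptions.** In view of [Nos21], any problem that we reduce from must be easy for randomized algorithms. We use what may be the simplest task of this kind: noticing that many instances in a list are positive.

Fix a constant $d$, and let $D=\lceil d\log f\rceil$. An *instance* consists of nonempty sets $A,B\subseteq\{0,1\}^D$ of size at most $f$. It is a yes-instance if $A\times B$ contains a yes-pair, and a no-instance if $A\times B$ consists of no-pairs. We consider two problems.

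- **Orthogonal Vectors**, $\mathsf{OV}_d$. The yes-pairs are the orthogonal pairs, and all others are no-pairs.
- **Approximate Closest Pair**, $\mathsf{CP}_{c,\rho,d}$, for constants $c>1$ and $0<\rho<1/c$. Yes-pairs have Hamming distance at most $\rho D$, and no-pairs have distance more than $c\rho D$.

In the *batch problem* we receive $m$ instances. We must distinguish the case that all are no-instances from the case that at least half are yes-instances. A problem is *batch-hard* if there is an $\eta>0$ such that, for every constant $C$, no deterministic algorithm solves all batches with $m\ge f^C$ in $O(mf^{1+\eta})$ time.

**Batch CP Hypothesis.** For every $c>1$ there are $\rho$ and $d$ such that $\mathsf{CP}_{c,\rho,d}$ is batch-hard.

**Batch OV Hypothesis.** For some $d$, the problem $\mathsf{OV}_d$ is batch-hard.

Each hypothesis combines two beliefs.

The first is that an instance cannot be solved in almost-linear time, even in the amortized sense. The best bound known for $\mathsf{OV}_d$ is $f^{2-1/O(\log d)}$ [CW16]. For closest pair, hashing takes $f^{1+O(1/c)}$ time [IM98], and hashing cannot remove the polynomial overhead [OWZ14].

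The second is that a deterministic algorithm gains little from the promise. A randomized algorithm samples a few instances, but a deterministic one that uses a solver as a black box must call it on half of them. For an algebraic counting version of OV, the interpolation argument of Williams [Wil16] lets a nondeterministic algorithm create such a promise at little cost. We do not know a similar argument for the decision problems, and we do not derive either hypothesis from a standard one.

**Our results.** The main result is the following theorem.

**Theorem 1.** Assume the Batch CP Hypothesis. For every $\varepsilon>0$ there is a $\gamma>0$ such that no deterministic $O(n^{2/3-\varepsilon})$-approximation for LCS runs in $O(n^{1+\gamma})$ time.

The exponent cannot be raised: a short sharpening of [BGK25], given in Proposition 11, achieves ratio $n^{2/3}$. The more conservative OV assumption still gives an explicit polynomial bound.

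**Theorem 2.** Assume the Batch OV Hypothesis. For every $\varepsilon>0$ there is a $\gamma>0$ such that no deterministic $O(n^{1/3-\varepsilon})$-approximation for LCS runs in $O(n^{1+\gamma})$ time.

In the hard inputs of both theorems, each symbol occurs at most $n^{\varepsilon}$ times. On such inputs even folklore sampling achieves ratio $n^{\varepsilon}$ in near-linear time.

Our last result uses the Gap Block Disjointness (GBD) hypothesis of [AB17], which we recall in Section 5.

**Theorem 3.** Assume the GBD hypothesis. For every $\gamma>0$ there is an $\varepsilon>0$ such that no deterministic $O(n^{\varepsilon})$-approximation for LCS runs in $O(n^{2-\gamma})$ time.

Here too a polynomial ratio is the right answer. Cut $x$ into blocks of length $n^{\varepsilon}$ and use at most one position from each block. Dynamic programming then gives an $n^\varepsilon$-approximation in $\tilde O(n^{2-\varepsilon})$ time.

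**Techniques.** Earlier reductions replace each vector by a gadget, so the gap is limited by the gadget size that one can afford. We instead make *each instance of the batch a single symbol*. A vector $u$ becomes the list of instances that contain it, sorted in an order that depends on $u$. This causes no blow-up in length, and the gap is a power of the batch size. The remaining task is to design orders that almost agree on yes-pairs and have no long common subsequence on no-pairs.

Section 2 collects basic facts. Section 3 gives the reduction, assuming that suitable orders exist. Section 4 proves Theorem 1, and Section 5 proves Theorems 2 and 3.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$ and work on a word RAM with logarithmic word size. The number of occurrences of a symbol $\sigma$ in $x$ is $\#_\sigma(x)$. The subsequence of $x$ formed by the symbols of a set $S$ is $\mathsf{Project}(x,S)$.

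We identify a total order on a finite set $\Omega$ with the sequence listing $\Omega$ in that order. For orders $\pi,\tau$ on $\Omega$, we use two quantities:

- $\mathsf{Agree}(\pi,\tau)=|\mathsf{LCS}(\pi,\tau)|$ is the largest size of a set on which they coincide.
- $\mathsf{Opp}(\pi,\tau)$ is the largest size of a set on which they are opposite.

**Lemma 4 (Erdős–Szekeres [ES35]).** Every $S\subseteq\Omega$ has a subset of size at least $|S|/\mathsf{Opp}(\pi,\tau)$ on which $\pi$ and $\tau$ coincide.

**Lemma 5.** Let $x$ and $y$ each be a concatenation of at most $t$ blocks. If every block of $x$ and every block of $y$ have an LCS of length at most $\ell$, then $|\mathsf{LCS}(x,y)|\le 2t\ell$.

*Proof.* Along an alignment, neither block index decreases. The alignment therefore visits fewer than $2t$ pairs of blocks. ∎

**Products.** For orders $\pi_1,\dots,\pi_N$ on $\Omega$, the order $\bigotimes_k\pi_k$ on $\Omega^N$ compares two tuples using $\pi_k$, where $k$ is the first coordinate in which they differ.

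**Lemma 6.** $\mathsf{Agree}(\bigotimes_k\pi_k,\bigotimes_k\tau_k)\le\prod_k\mathsf{Agree}(\pi_k,\tau_k)$. The same inequality holds for $\mathsf{Opp}$.

*Proof.* Take a set on which the two products coincide. Then $\pi_1$ and $\tau_1$ coincide on the set of its first coordinates. Among the tuples with a given first coordinate, the products of the remaining orders coincide. The claim follows by induction. For $\mathsf{Opp}$, reverse every $\tau_k$. ∎

## 3 Warm-up: From Orders to Lower Bounds

The reduction has two ingredients. The first expresses a pair problem as an average of constant-size tests. The second realizes one test by orders. Throughout, $g:U\times U\to\{0,1\}$ is a predicate on a finite set $U$ that does not depend on $f$.

**Definition (encoding).** A $(\theta,\mu)$-*encoding* of a problem into $g$ consists, for every large $f$, of an integer $N=\Theta(\log f)$ and a list of at most $f^\mu$ pairs $(\phi,\psi)$ of maps $\{0,1\}^D\to U^N$. The tables of all maps must be computable in $f^{O(1)}$ time.

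The *score* of $(u,v)$ under $(\phi,\psi)$ is the fraction of $k\in[N]$ with $g(\phi(u)_k,\psi(v)_k)=1$. We require that:

- every yes-pair has score at least $1-\theta$ under some pair of maps;
- every no-pair has score at most $\theta$ under every pair of maps.

**Definition (gap).** The predicate $g$ has *gap* $\kappa$ if, for every $\theta>0$, there are arbitrarily large sets $\Omega$ with orders $\pi_i,\tau_i$ for $i\in U$ such that

$$g(i,j)=0\ \Rightarrow\ \mathsf{Agree}(\pi_i,\tau_j)\le|\Omega|^{1/3+\theta},\qquad g(i,j)=1\ \Rightarrow\ \mathsf{Opp}(\pi_i,\tau_j)\le|\Omega|^{2/3-\kappa+\theta}.$$

The second condition bounds $\mathsf{Opp}$ because we do not control which instances of the batch are positive. We need a long common subsequence inside *every* large subset of $\Omega$.

**Lemma 7.** Let $0<\varepsilon<\kappa\le 2/3$, $\theta=\varepsilon/7$ and $0<\eta\le1$. Suppose that a problem has a $(\theta,\eta/3)$-encoding into a predicate of gap $\kappa$. Then there are constants $C$ and $\gamma>0$ with the following property. If LCS has a deterministic $O(n^{\kappa-\varepsilon})$-approximation running in $O(n^{1+\gamma})$ time, then all batches with $m\ge f^C$ can be solved deterministically in $O(mf^{1+\eta})$ time.

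The rest of this section proves the lemma. We assume that $f$ is large, since otherwise brute force suffices.

**Parameters.** Take $\Omega$ and its orders from the definition of gap, and put $M=|\Omega|^N$. Both $N$ and $D$ are $\Theta(\log f)$, so a large enough constant $|\Omega|$ ensures

$$M^\theta\ge 8f\cdot 8^D.\tag{1}$$

Choose $C$ so that $f^C$ exceeds both $4M$ and the time to construct the encoding. Set

$$\gamma=\frac{\eta}{3(C+1)},\qquad \alpha=\tfrac23-\kappa+2\theta,\qquad \beta=\tfrac13+2\theta .$$

For a pair of maps $(\phi,\psi)$, define orders on $\Omega^N$ by

$$\Pi_u=\bigotimes_k\pi_{\phi(u)_k},\qquad \Gamma_v=\bigotimes_k\tau_{\psi(v)_k}.$$

Apply Lemma 6, using the trivial bound $|\Omega|$ in the at most $\theta N$ exceptional coordinates. This gives

$$\text{score}\le\theta\ \Rightarrow\ \mathsf{Agree}(\Pi_u,\Gamma_v)\le M^\beta,\qquad \text{score}\ge1-\theta\ \Rightarrow\ \mathsf{Opp}(\Pi_u,\Gamma_v)\le M^\alpha.\tag{2}$$

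**Algorithm 1: Batch-Test.**

1. Divide the instances into groups of size $M$, discarding fewer than $M$ instances.
2. For every group and every pair of maps $(\phi,\psi)$:
   - Name the instances of the group $(A_a,B_a)$, for $a\in\Omega^N$.
   - Let $x$ be the concatenation, over $u\in\{0,1\}^D$, of $\mathsf{Project}(\Pi_u,\{a: u\in A_a\})$.
   - Let $y$ be the concatenation, over $v\in\{0,1\}^D$, of $\mathsf{Project}(\Gamma_v,\{a: v\in B_a\})$.
   - Run the LCS approximation on $x,y$. If it returns more than $2^{D+1}M^\beta$, answer *yes*.
3. Answer *no*.

**Running Time.** Each symbol occurs at most $f$ times in each sequence. Hence $M\le n\le 2fM\le f^{C+1}$, and by (1) each symbol occurs at most $n^\theta$ times in total.

To build $x$, we sort the pairs $(u,a)$ with $u\in A_a$, spending $O(N)$ time per comparison. We build $y$ in the same way. The approximation takes $O(n^{1+\gamma})=O(Mf^{1+\eta/3})$ time. There are at most $f^{\eta/3}m/M$ iterations, so the total time is $O(mf^{1+\eta})$.

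**Correctness.** Suppose first that all instances are no-instances. If the block of $u$ and the block of $v$ share a symbol $a$, then $(u,v)\in A_a\times B_a$ is a no-pair. By (2), their LCS has length at most $M^\beta$. Lemma 5 gives $|\mathsf{LCS}(x,y)|\le2^{D+1}M^\beta$, so the algorithm answers *no*.

Now suppose that at least half are yes-instances. At most $m/4$ instances are discarded, so some group contains at least $M/4$ yes-instances. In each of them, choose a yes-pair and a pair of maps under which its score is at least $1-\theta$.

There are at most $f\cdot4^D$ possible choices. Thus one choice $(u,v,\phi,\psi)$ is made for a set $S$ of at least $M/(4f\cdot4^D)$ instances. In the corresponding iteration, $S$ lies in both the block of $u$ and the block of $v$. By (2) and Lemma 4,

$$|\mathsf{LCS}(x,y)|\ge \frac{M^{1-\alpha}}{4f\cdot4^D}.$$

**Approximation Ratio.** By (1), this length exceeds the threshold $2^{D+1}M^\beta$ by a factor of at least

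$$\frac{M^{1-\alpha-\beta}}{8f\cdot 8^D}\ge M^{\kappa-5\theta}.$$

Also by (1), $n\le M^{1+\theta}$. The approximation therefore loses a factor of only $O(n^{\kappa-7\theta})=O(M^{\kappa-6\theta})$, and the algorithm answers *yes*. This proves Lemma 7. ∎

## 4 The Tight Bound – Proof of Theorem 1

Closest pair can be encoded into equality, and equality has gap $2/3$. The orders below are an integer version of the permutations of Beame, Blais and Huynh-Ngoc [BBH09].

**Lemma 8.** Equality on a finite set has gap $2/3$.

*Proof.* Let $U=[T]$. Let $\Omega$ consist of the polynomials $F(z)=c_0+c_1z+c_2z^2$ with coefficients in $[Q]$, so that $|\Omega|=Q^3$. The order $\pi_i=\tau_i$ sorts by $F(i)$, then by the derivative $F'(i)$, and breaks remaining ties arbitrarily. Clearly $\mathsf{Opp}(\pi_i,\tau_i)=1$.

Let $i\ne j$. The first key cuts each order into at most $3T^2Q$ blocks. Suppose that two distinct polynomials share a block in both $\pi_i$ and $\tau_j$. Their difference vanishes at $i$ and $j$, so it equals $\lambda(z-i)(z-j)$ with $\lambda\neq0$. Its derivatives at $i$ and $j$ are $\lambda(i-j)$ and $\lambda(j-i)$, so the two orders rank these polynomials oppositely.

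Each pair of blocks thus has an LCS of length at most one. By Lemma 5, $\mathsf{Agree}(\pi_i,\tau_j)\le6T^2|\Omega|^{1/3}$. This is at most $|\Omega|^{1/3+\theta}$ for large $Q$. ∎

**Lemma 9.** Let $0<\theta<1/2$ and $c=(4/\theta)\ln(2/\theta)$. Every problem $\mathsf{CP}_{c,\rho,d}$ has a $(\theta,0)$-encoding into equality.

*Proof.* We use coordinate sampling [IM98]. Put $t=\lfloor\theta/(2\rho)\rfloor$. Since $\rho<1/c\le\theta/2$, we have $t\ge\theta/(4\rho)$.

Two vectors at distance $\delta D$ agree on a uniformly random tuple from $[D]^t$ with probability $(1-\delta)^t$. For a yes-pair, this is at least $1-t\rho\ge1-\theta/2$. For a no-pair, it is at most $e^{-c\rho t}\le\theta/2$.

Take $N=\lceil4D/\theta^2\rceil$ independent tuples. Fix a set of differing coordinates. By Hoeffding's inequality, the fraction of tuples avoiding it deviates from its mean by more than $\theta/2$ with probability at most $2e^{-2D}$. There are $2^D$ sets, so some list of tuples works for all of them. The method of conditional expectations finds such a list in $2^{O(D)}=f^{O(1)}$ time.

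Let $U=\{0,1\}^t$, and let $\phi=\psi$ map a vector to its restrictions to the $N$ tuples. ∎

*Proof of Theorem 1.* We may assume $\varepsilon<2/3$. Put $\theta=\varepsilon/7$ and take $c$ from Lemma 9. The hypothesis supplies a batch-hard problem $\mathsf{CP}_{c,\rho,d}$ and a corresponding $\eta\le1$. By Lemmas 8 and 9, Lemma 7 applies with $\kappa=2/3$. For the resulting $\gamma$, an approximation as in the theorem would contradict batch-hardness. ∎

**Corollary 10.** Under the Batch CP Hypothesis, the infimum of the exponents $\kappa$ for which LCS has a deterministic $O(n^\kappa)$-approximation in $n^{1+o(1)}$ time is exactly $2/3$.

The lower bound is Theorem 1. For the upper bound we use the first-occurrence order of [BGK25], replacing their peeling by one capped subsequence.

**Proposition 11.** A common subsequence of length at least $L^{1/3}$, where $L=|\mathsf{LCS}(x,y)|$, can be found deterministically in $O(n\log n)$ time.

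*Proof.* Delete the symbols that occur in only one sequence, and order the rest by their first occurrence in $x$. A longest strictly increasing subsequence of $y$ is then a common subsequence. Let $\ell$ be its length; if $\ell=0$ we are done. Patience sorting finds it and also partitions $y$ into non-increasing subsequences $E_1,\dots,E_\ell$.

Let $F$ be a longest non-increasing subsequence of $x$ that uses each symbol $\sigma$ at most $\#_\sigma(y)$ times. The sequences $E_j$ split an optimal common subsequence into $\ell$ candidates for $F$, so $|F|\ge L/\ell$.

Both $F$ and $E_j$ are non-increasing. They therefore have a common subsequence of length $\sum_\sigma\min\{\#_\sigma(F),\#_\sigma(E_j)\}$. These lengths sum over $j$ to at least $|F|$, so one of them is at least $L/\ell^2$. Finally, $\max\{\ell,L/\ell^2\}\ge L^{1/3}$.

To compute $F$, process the symbols in decreasing order. Let $\sigma$ occur in $x$ at positions $p_1<\dots<p_r$. Let $G(p)$ be the best length that uses only larger symbols and ends before $p$. We may assume that $F$ uses consecutive occurrences of $\sigma$. The best length ending at $p_i$ is then the maximum of $G(p_j)+i-j+1$ over $j\ge1$ with $i-\#_\sigma(y)<j\le i$. A prefix-maximum tree and a sliding-window maximum evaluate this in $O(\log n)$ amortized time per position. ∎

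## 5 Orthogonal Vectors – Proofs of Theorems 2 and 3

Orthogonality is not a notion of closeness, so we need orders for predicates other than equality. It turns out that *every* predicate has gap $1/3$, however large its domain. The idea of indexing coordinates by all sign patterns comes from the amortized secret-sharing scheme of Applebaum and Arkis [AA18].

**Lemma 12.** Every predicate $g:U\times U\to\{0,1\}$ has gap $1/3$.

*Proof.* Let $H=\{\pm1\}^U$, viewed as a group under pointwise multiplication. For $j\in U$, define $\chi_j\in H$ by $\chi_j(i)=1$ if $g(i,j)=1$, and $\chi_j(i)=-1$ otherwise. Define invertible linear maps on $\mathbb Z^H$ by

$$(R_is)(h)=h(i)\,s(h),\qquad (P_js)(h)=s(h\chi_j).$$

Since $(P_jR_is)(h)=h(i)\chi_j(i)\,s(h\chi_j)$, we have

$$P_jR_i=\chi_j(i)\,R_iP_j.\tag{3}$$

Let $\Omega$ consist of all triples $(r,s,t)$ of vectors in $[Q]^H$, so that $|\Omega|=Q^{3|H|}$. We compare vectors lexicographically, using a fixed ordering of $H$.

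- The order $\pi_i$ sorts by $t-R_is$, and then by $R_ir$.
- The order $\tau_j$ sorts by $r-P_js$, and then by $P_jt$.

Remaining ties are broken arbitrarily. The first key cuts each order into at most $(2Q)^{|H|}$ blocks.

Consider two distinct triples that share a block in both orders, and let $(\Delta r,\Delta s,\Delta t)$ be their difference. Then $\Delta t=R_i\Delta s$ and $\Delta r=P_j\Delta s$, and hence $\Delta s\ne0$.

The second keys of the two triples differ by $R_iP_j\Delta s$ in $\pi_i$, and by $P_jR_i\Delta s$ in $\tau_j$. Both differences are nonzero. By (3), they are equal if $g(i,j)=1$, and negatives of each other if $g(i,j)=0$. So on the intersection of two blocks, the orders coincide in the first case and are opposite in the second.

If $g(i,j)=0$, Lemma 5 gives $\mathsf{Agree}(\pi_i,\tau_j)\le2(2Q)^{|H|}$. If $g(i,j)=1$, Lemma 5 applied to $\pi_i$ and the reversal of $\tau_j$ gives the same bound for $\mathsf{Opp}(\pi_i,\tau_j)$. This bound equals $2^{|H|+1}|\Omega|^{1/3}$, which is at most $|\Omega|^{1/3+\theta}$ for large $Q$. ∎

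The encoding of OV comes from Rubinstein's Merlin–Arthur protocol for set disjointness [Rub18]. We need the following form, which is proved in Appendix A.

**Lemma 13.** For all $d$ and all $0<\theta,\mu<1$, there are constants $T,q$ with the following property. For every large $f$, in $f^{O(1)}$ time one can construct an integer $N=\Theta(\log f)$, a map $E:\{0,1\}^D\to(\mathbb F_q^T)^N$, and a set $W\subseteq\mathbb F_q^N$ of size at most $f^\mu$. The word $w(u,v)=(\langle E(u)_k,E(v)_k\rangle)_{k\in[N]}$ satisfies:

- if $u$ and $v$ are orthogonal, then $w(u,v)\in W$;
- otherwise, $w(u,v)$ agrees with each word of $W$ in at most $\theta N$ coordinates.

*Proof of Theorem 2.* We may assume $\varepsilon<1/3$. The hypothesis supplies $d$ and $\eta\le1$. Apply Lemma 13 with $\theta=\varepsilon/7$ and $\mu=\eta/3$.

Let $U=\mathbb F_q^{T+1}$, and let $g$ test whether an inner product is zero. For each $w\in W$, define

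$$\phi(u)_k=(E(u)_k,w_k),\qquad \psi(v)_k=(E(v)_k,-1).$$

The score of $(u,v)$ is the fraction of coordinates where $w(u,v)$ agrees with $w$. This is therefore a $(\theta,\eta/3)$-encoding of $\mathsf{OV}_d$. By Lemma 12, Lemma 7 applies with $\kappa=1/3$ and gives the theorem. ∎

**Gap Block Disjointness.** In GBD we receive two lists of $f$ items. An item is a sequence of $f^\mu$ vectors in $\{0,1\}^D$. Two items $u,v$ form a *good* pair if $u_i$ and $v_i$ are orthogonal for some $i$. The task is to distinguish lists with no good pair from lists in which almost all pairs are good; we only use that half of them are. The hypothesis states that for all $\mu,\gamma>0$ there is a $d$ for which this cannot be done deterministically in $O(f^{2-\gamma})$ time.

The proof of Theorem 3 mostly combines known ideas: the gadgets of [ARW17, AR18] and the amplification that Chen [Che18] used for closest pair problems.

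*Proof of Theorem 3.* We may assume $\gamma\le1$. Put $\mu=\gamma/12$, and choose $d$ so that GBD has no deterministic $O(f^{2-\gamma/2})$-time algorithm. Apply Lemma 13 with $\theta=1/2$.

Let $s=\lfloor\delta N\rfloor$ and $R=\binom Ns$, where the constant $\delta>0$ is small enough that $Rq^{Ts}\le f^\mu$. A symbol is a tuple $(i,w,S,z)$ with $i\in[f^\mu]$, $w\in W$, $S\subseteq[N]$, $|S|=s$ and $z\in(\mathbb F_q^T)^S$. Fix an order on the pairs $(i,w)$ and an order on the sets $S$.

- The gadget of an item $u$ of the first list runs over the pairs $(i,w)$ in increasing order, and for each of them over the sets $S$ in increasing order. It lists every $(i,w,S,z)$ such that $\langle E(u_i)_k,z_k\rangle=w_k$ for all $k\in S$.
- The gadget of an item $v$ of the second list runs over the pairs $(i,w)$ in *decreasing* order, and for each of them over the sets $S$ in increasing order. It lists the one symbol $(i,w,S,E(v_i)|_S)$.

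A common subsequence of two gadgets uses a single pair $(i,w)$. For that pair, the best length is the number of sets $S$ on which $w(u_i,v_i)$ agrees with $w$. The LCS of two gadgets is thus $R$ for a good pair, and at most $2^{-s}R$ otherwise.

Concatenate the gadgets of each list to obtain $x$ and $y$. Then $n\le2f^{1+3\mu}$. If no pair is good, Lemma 5 gives $|\mathsf{LCS}(x,y)|\le2f\cdot2^{-s}R$. If half of the pairs are good, then at least $f/4$ good pairs have the same difference between their two list positions. These pairs can be aligned simultaneously, so $|\mathsf{LCS}(x,y)|\ge fR/4$.

The two cases differ by a factor of $2^s/8=n^{\Omega(1)}$. For small enough $\varepsilon$, an $O(n^\varepsilon)$-approximation separates them. The tables of Lemma 13 need not be built in full, since $E$ can be evaluated in polylogarithmic time and $W$ can be listed in $\tilde O(f^\mu)$ time (Appendix A). The total time is therefore $\tilde O(f^{1+3\mu})+O(f^{(1+3\mu)(2-\gamma)})=O(f^{2-\gamma/2})$, a contradiction. ∎

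We leave open whether the exponent $1/3$ in Theorem 2 can be raised, and whether the batch hypotheses follow from a standard assumption about nondeterministic algorithms.

## A Encoding Orthogonal Vectors (Proof of Lemma 13)

We use the one-point codes on the Garcia–Stichtenoth tower [GS96, SAKSD01]. Fix a prime $p\ge7$ and let $q=p^2$. For every $e\ge1$ and $N=p^e(p-1)$, there are linear codes $\mathcal C_l\subseteq\mathbb F_q^N$, for $0\le l<N$, with the following properties.

1. $l-p^e+1\le\dim\mathcal C_l\le l+1$.
2. A nonzero word of $\mathcal C_l$ has at most $l$ zeros.
3. If $2l<N$, the coordinatewise product of two words of $\mathcal C_l$ lies in $\mathcal C_{2l}$.
4. A basis of $\mathcal C_l$ can be computed deterministically in $\mathrm{poly}(N)$ time.

Let $T\ge\max\{7,4/\theta\}$ be a large constant, let $p\in(T,2T]$ be a prime, and put $h=\lceil D/T\rceil$. Choose the least $e$ for which $N=p^e(p-1)\ge4h/\theta$. For large $f$, minimality gives $N<4ph/\theta$ and $p^e<8h/\theta$. In particular, $N=\Theta(\log f)$.

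Put $l=h+p^e$. Since $p-1\ge4/\theta$, we have $2l\le\theta N$.

By property 1, $\dim\mathcal C_l\ge h$. Gaussian elimination therefore finds a set $I$ of $h$ coordinates and a linear map $\mathsf{Enc}:\mathbb F_q^h\to\mathcal C_l$ that reproduces its input on $I$. Pad $u$ with zeros, split it into $T$ pieces $u^1,\dots,u^T$ of length $h$, and define

$$E(u)_k=\big(\mathsf{Enc}(u^1)_k,\dots,\mathsf{Enc}(u^T)_k\big).$$

Let $W$ be the subspace of $\mathcal C_{2l}$ consisting of the words that vanish on $I$.

By property 3, $w(u,v)\in\mathcal C_{2l}$. Its entries on $I$ are the integers $\sum_t u^t_jv^t_j\in\{0,\dots,T\}$, reduced modulo $p>T$. Hence $w(u,v)\in W$ exactly when $u$ and $v$ are orthogonal. If they are not, property 2 shows that $w(u,v)$ agrees with each word of $W$ in at most $2l\le\theta N$ coordinates.

Finally,

$$|W|\le q^{2l+1}=2^{O(D\log T/(\theta T))},$$

which is at most $f^\mu$ once $T$ is large enough. The map $\mathsf{Enc}$ and a basis of $W$ are computed in $\mathrm{poly}(N)$ time. So $E$ can be evaluated in polylogarithmic time, and $W$ can be listed in $\tilde O(f^\mu)$ time. ∎
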